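\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}
\title{Simple homotopy and Lagrangian concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D12; Secondary 53D42, 57Q10}
\keywords{Lagrangian concordance, Floer homology, Whitehead torsion, stable tame isomorphism}

\begin{abstract}
A Lagrangian concordance is known to induce an isomorphism in bilinearised Legendrian contact cohomology. We show that the underlying chain map is a simple homotopy equivalence. This holds over the Chekanov--Eliashberg algebra of the negative end itself, with no filling or augmentation assumed. We deduce a normal form, up to stable tame isomorphism, for the morphism induced by any exact Lagrangian cobordism, and we determine the algebra of any Legendrian concordant to the standard sphere. We also give arbitrarily large families of smoothly isotopic Legendrian knots with quasi-isomorphic algebras, no two of which are Lagrangian concordant.
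\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the algebraic constraints that a Lagrangian concordance places on its two ends. We work in the contactisation $(Y,\alpha)=(P\times\R,dz+\theta)$ of a $2n$-dimensional Liouville manifold, the main example being the standard $\R^{2n+1}$. A closed Legendrian $\Lambda\subset Y$ has a Chekanov--Eliashberg algebra $\A(\Lambda)$, a differential graded algebra (DGA) over $\Z_2$ freely generated by its Reeb chords \cite{Che,EES07}. An exact Lagrangian cobordism $L\subset\R\times Y$ from $\Lambda^-$ to $\Lambda^+$ induces a morphism \cite{Ekh,EHK}
\[\Phi_L\colon\A(\Lambda^+)\to\A(\Lambda^-).\]
The cobordism is a \emph{concordance} if its compact part $\overline L$ is diffeomorphic to $[0,1]\times\Lambda^-$.

Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite[Theorem 1.1]{CDGG15} proved that a concordance induces an isomorphism in bilinearised Legendrian contact cohomology, for any two augmentations coming from exact fillings of $\Lambda^-$. In \cite{CDGG20} they allowed arbitrary augmentations and obtained a long exact sequence for every exact cobordism; see \cite{CDGG16} for noncommutative coefficients. Pan \cite{Pan} studied the induced functor of augmentation categories. The categorical counterparts are due to Sylvan \cite{Syl}, who showed that Viterbo restriction between Weinstein domains is a homological epimorphism, and to Li \cite{Li}, who constructed a fully faithful functor between sheaf categories. Casals \cite{Cas} recently showed that the resulting open immersion of moduli stacks is also closed for decomposable concordances of links, but not for all concordances.

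These results are insensitive to replacing a DGA by a quasi-isomorphic one. But $\A(\Lambda)$ is an invariant up to the finer relation of stable tame isomorphism, which remembers something of the basis of Reeb chords. We show that concordances respect this finer structure.

For a DGA $\A$ with a finite set of free generators $c$, let $\Omega(\A)$ be the free $\A$-bimodule on symbols $Dc$. Let $D\colon\A\to\Omega(\A)$ be the derivation extending $c\mapsto Dc$, and put $d(Dc)=D(\partial c)$. A morphism $\Phi\colon\A\to\B$ gives a chain map of $\B$-bimodules
\[D\Phi\colon\B\otimes_\A\Omega(\A)\otimes_\A\B\to\Omega(\B),\qquad Dq\mapsto D(\Phi(q)).\]
Its cone has a preferred basis, made of the elements $Dq$ in degree $|q|$ and $Dc$ in degree $|c|-1$, where $q$ and $c$ run over the generators of $\A$ and $\B$. We write $\sim$ for \emph{simple equivalence} of such based complexes, which is generated by elementary changes of basis and addition of cancelling pairs (Section~\ref{sec:based}). Our main result is the following.

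\begin{Thm}\label{thm:main}
If $L$ is a Lagrangian concordance from $\Lambda^-$ to $\Lambda^+$, then $D\Phi_L$ is a simple homotopy equivalence, that is, $\Cone(D\Phi_L)\sim0$.

More generally, for any exact Lagrangian cobordism $L$ from $\Lambda^-$ to $\Lambda^+$,
\[\Cone(D\Phi_L)\sim\A(\Lambda^-)\otimes V\otimes\A(\Lambda^-),\qquad V_i=H_{n-i}(\overline L,\Lambda^-;\Z_2),\]
where $V$ has zero differential. Degrees are taken modulo the Maslov number of $L$.
\end{Thm}

\begin{Rem}\label{rem:main}
(1) Apply augmentations $\varepsilon_0,\varepsilon_1$ to the left and right coefficients and dualise. Then $D\Phi_L$ becomes the bilinearised map $\Phi_L^{\varepsilon_0,\varepsilon_1}$. We recover the isomorphism of \cite{CDGG15} and the exact sequence of the pair in \cite{CDGG20}, and learn in addition that the isomorphism has trivial torsion.

(2) The cone of $\Omega(\A)\to\A\otimes\A$, $Dc\mapsto c\otimes1+1\otimes c$, is a free resolution of $\A$. So acyclicity of $\Cone(D\Phi)$ says that $\B\otimes^{\mathbb L}_\A\B\to\B$ is a quasi-isomorphism. This much is the analogue of the theorems of Sylvan and Li. The essential new point is that the equivalence is simple.
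\end{Rem}

The theorem describes the algebra of the positive end at chain level.

\begin{Thm}\label{thm:normal}
Let $L$ be an exact Lagrangian cobordism from $\Lambda^-$ to $\Lambda^+$. A stabilisation of $\A(\Lambda^+)$ is tamely isomorphic to a DGA freely generated by the Reeb chords $c$ of $\Lambda^-$, a basis $\xi_1,\dots,\xi_b$ of $V$, and further generators $u_1,v_1,\dots,u_k,v_k$, such that
\[\partial c\equiv\partial_{\Lambda^-}c \pmod I,\qquad \partial u_i\equiv v_i,\quad \partial v_i\equiv0,\quad\partial\xi_j\equiv0\pmod{I^2}.\]
Here $I$ is the ideal generated by the $\xi_j,u_i,v_i$. The morphism $\Phi_L$ is the restriction to $\A(\Lambda^+)$ of the quotient map by $I$.
\end{Thm}

Thus a concordance, for which $V=0$, is a stabilisation up to terms of higher order. These terms cannot always be removed, as Chantraine's concordance from the unknot to $m(9_{46})$ shows \cite{Cha}. They can be removed as soon as homology permits it.

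\begin{Thm}\label{thm:tame}
If a Lagrangian concordance from $\Lambda^-$ to $\Lambda^+$ induces an isomorphism on the homology of the Chekanov--Eliashberg algebras, then these algebras are stably tame isomorphic.
\end{Thm}

Let $\Lambda_0\subset\R^{2n+1}$ be the standard Legendrian sphere with one Reeb chord. In \cite{CDGG15} it is shown that a concordance to $\Lambda_0$ from a fillable Legendrian induces a split monomorphism. We obtain the following sharp form.

\begin{Cor}\label{cor:unknot}
If there is a Lagrangian concordance from $\Lambda^-$ to $\Lambda_0$, then $\A(\Lambda^-)$ is either acyclic or stably tame isomorphic to $\A(\Lambda_0)$.
\end{Cor}

In high dimensions the acyclic case occurs, by \cite{EM}. Finally, Theorem~\ref{thm:main} is strictly stronger than any obstruction depending only on the quasi-isomorphism types of the two algebras, already for knots.

\begin{Thm}\label{thm:knots}
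For every $N$ there are $N$ smoothly isotopic Legendrian knots in $\R^3$, with ${\tt tb}=1$, rotation number zero and quasi-isomorphic $\Z$-graded Chekanov--Eliashberg algebras, such that there is no Lagrangian concordance from any one of them to another.
\end{Thm}

Torsion in Lagrangian Floer theory has been studied by M.~Sullivan \cite{Sul}, Su\'arez \cite{Sua} and Abouzaid--Kragh \cite{AK}, among others. \'Alvarez-Gavela and Igusa \cite{AGI} defined a torsion for Legendrians with generating families. In those works the coefficients come from a fundamental group, while here they come from Reeb chords. Our scheme of wrapping the ends and then displacing is that of \cite{CDGG20}, and bimodule coefficients of this kind appear in work of Legout \cite{Leg}. Controlling torsion by action in small steps is an idea of \cite{AK}.

We treat only $\Z_2$-coefficients and contactisations. We also do not determine which morphisms of the form in Theorem~\ref{thm:normal} are realised by cobordisms.

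The paper is organised as follows. Section~\ref{sec:background} contains the algebra of based complexes and the results quoted from earlier work. Theorems~\ref{thm:main} and~\ref{thm:normal} are proved in Section~\ref{sec:proof}. Theorem~\ref{thm:tame} and Corollary~\ref{cor:unknot} are proved in Section~\ref{sec:unknot}, and Theorem~\ref{thm:knots} in Section~\ref{sec:knots}.

\section{Background}\label{sec:background}

\subsection{Geometric set-up}
Our conventions follow \cite[Section 2]{CDGG15}. Legendrians are closed and chord generic. An exact Lagrangian cobordism $L\subset(\R\times Y,d(e^t\alpha))$ is embedded, is cylindrical outside some $[-M,M]\times Y$, and is compact inside it. The form $e^t\alpha|_L$ has a primitive $f_L$ which vanishes on the negative end. We write $\ell(c)$ for the length of a Reeb chord and extend $\ell$ additively to words. The differential of $\A(\Lambda)$ strictly decreases $\ell$.

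We fix a compatible almost complex structure $J$ which is regular for the discs defining $\Phi_L$. Outside a compact set it is the cylindrical lift of an almost complex structure $J_P$ on $P$ which is regular for both ends. We use SFT compactness \cite{BEHWZ,Abb}, transversality and gluing for punctured discs as in \cite{CDGG15,CDGG20}.

A \emph{stabilisation} of a DGA adjoins finitely many pairs of free generators $u,\partial u$. A \emph{tame isomorphism} is a composition of relabellings and substitutions $x\mapsto x+w$, where $w$ does not involve the generator $x$. From now on $\A=\A(\Lambda^+)$, $\B=\A(\Lambda^-)$ and $\Phi=\Phi_L$.

\subsection{Based complexes}\label{sec:based}
A \emph{based complex} over a DGA $\B$ is a differential graded $\B$-bimodule which is free on a given finite homogeneous basis. An \emph{elementary move} replaces a basis element $x$ by $x+w$, where $w$ has the degree of $x$ and lies in the bimodule generated by the other basis elements. A based complex is \emph{trivial} if its basis consists of pairs $x,dx$.

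We write $C\sim C'$ if, for some trivial $E$ and $E'$, the based complexes $C\oplus E$ and $C'\oplus E'$ are isomorphic after elementary moves. This equivalence relation is preserved when DGA morphisms are applied to the left and right coefficients. If $C\sim0$ then $C$ is contractible. For a finite-dimensional complex $W$ over $\Z_2$, Gaussian elimination gives $\B\otimes W\otimes\B\sim\B\otimes H(W)\otimes\B$.

\begin{Lem}\label{lem:ext}
Let $C'\subset C$ be a subcomplex generated by part of the basis, and let $C''=C/C'$. If $C'\sim0$ then $C\sim C''$. If $C''\sim0$ then $C\sim C'$.
\end{Lem}
\begin{proof}
The off-diagonal part of the differential is a chain map $C''\to C'$. One of these complexes is contractible, so this map equals $dk+kd$ for some bimodule map $k$. The elementary moves $x\mapsto x+k(x)$, for $x$ in the basis of $C''$, turn $C$ into $C'\oplus C''$.
\end{proof}

\subsection{Small contractions}
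Suppose that the generators of $\B$ have weights at least $\delta>0$, extended additively to a weight $\operatorname{wt}$ on words. Suppose also that each basis element $x$ has an action $\act(x)\in\R$. A bimodule map has \emph{shift at most $\eta$} if every monomial $\bb y\dd$ in the image of a basis element $x$ satisfies
\begin{equation}\label{eq:shift}
\act(y)+\operatorname{wt}(\bb\dd)\le\act(x)+\eta.
\end{equation}
Shifts add under composition.

\begin{Lem}\label{lem:small}
Let $C$ be a based complex whose differential satisfies \eqref{eq:shift} strictly with $\eta=0$. Suppose that $dh+hd=\id$ for a bimodule map $h$ of shift at most $\eta$, where $0\le\eta<\delta/2$. Then $C\sim0$.
\end{Lem}
\begin{proof}
The \emph{entry} of a map from $x$ to $y$ is the coefficient in $\B\otimes\B$ of $y$ in the image of $x$. Its \emph{drop} is $\act(x)-\act(y)$, and it is \emph{scalar} if it lies in $\Z_2$. We use only two consequences of the hypotheses.
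\begin{itemize}
\item[(i)] Nonzero entries of $d$ have positive drop, and non-scalar ones have drop at least $\delta$.
\item[(ii)] Nonzero entries of $h$ have drop at least $-\eta$, and non-scalar ones have drop at least $\delta-2\eta$.
\end{itemize}
We argue by induction on the size of the basis.

Let $y_0$ be a basis element of least action. Then $dy_0=0$, so $y_0=d(hy_0)$. By (ii), $hy_0$ is a sum of basis elements of action at most $\act(y_0)+\eta$. Hence $d$ has a nonzero entry of drop at most $\eta$. Choose a nonzero entry of $d$ of least drop $\gamma\le\eta$, say from $x$ to $y$. By (i) it equals $1$.

Replacing $y$ by $dx$ is an elementary move, and $x,dx$ generate a trivial subcomplex. Let $p\colon C\to C'$ be the quotient map, so that $C\sim C'$ by Lemma~\ref{lem:ext}. The complex $C'$ is based by the basis elements $g\ne x,y$, and $p(y)$ is the sum of the terms of $dx$ other than $y$. Let $k$ be the bimodule map sending $y$ to $x$ and the other basis elements to $0$. The chain map $\id+dk+kd$ kills $x$, and hence $dx$. It therefore induces a chain map $\iota\colon C'\to C$, $\iota(g)=g+k(dg)$, with $p\iota=\id$. Thus $ph\iota$ is a contraction of $C'$.

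Each new term in the differential of $C'$ is a product of two entries of $d$, of drops $\gamma_1,\gamma_2\ge\gamma$. Its drop is $\gamma_1+\gamma_2-\gamma\ge\max(\gamma_1,\gamma_2)$, so (i) persists. The entries of $p$ and $\iota$ have non-negative drop, and the non-scalar ones have drop at least $\delta-\gamma\ge\delta-\eta$. So $ph\iota$ satisfies (ii). By induction $C'\sim0$.
\end{proof}

\subsection{The two-copy of a cobordism}
Let $\Lambda_\epsilon$ be the translate of $\Lambda$ by $\epsilon$ in the $z$-direction. For small $\epsilon>0$, the chords from $\Lambda_\epsilon$ to $\Lambda$ correspond to the chords of $\Lambda$, and we give them the same names and degrees.

For a pair of Lagrangians, a chord is \emph{pure} if both its ends lie on the same one, and \emph{mixed} otherwise. A \emph{strip} is a punctured holomorphic disc with one side on each Lagrangian. It has two distinguished ends, the \emph{input} and the \emph{output}, each at an intersection point or a mixed chord. Its other punctures are negative punctures at pure chords. A strip with output $y$ is recorded by the monomial $\bb y\dd$, where $\bb$ and $\dd$ are the words of pure chords on its two sides. The input is the end at which a positive puncture is a chord from the second Lagrangian to the first.

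We quote the following from \cite[Sections 2.3, 2.9 and 3]{CDGG15} and \cite{DR}, and from the computation for a small push-off in \cite{CDGG20}. These are statements about moduli spaces and involve no augmentation.

\begin{Prop}\label{prop:twocopy}
For small $\epsilon>0$ there is a Hamiltonian push-off $L'$ of $L$, transverse to $L$ and with ends $\Lambda^\pm_\epsilon$, with the following properties. The moduli spaces involved can be taken to be regular.
\begin{enumerate}
\item The rigid discs on $L'$ compute $\Phi$.
\item Consider strips with a positive puncture as input and a negative puncture as output. Those on $\R\times(\Lambda^\pm\cup\Lambda^\pm_\epsilon)$ which are rigid up to translation compute the differential of $\Omega(\A(\Lambda^\pm))$. The rigid ones on $L\cup L'$ compute $D\Phi$.
\item A strip on $L\cup L'$ whose input is an intersection point has no negative punctures. The strips between intersection points define a complex $W$ over $\Z_2$ with $H_{i-1}(W)\cong V_i$.
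\end{enumerate}
If $L$ is a concordance, then $L'$ can be chosen disjoint from $L$.
\end{Prop}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We construct one based complex and compute it in two ways.

\subsection{A Floer complex over $\B$}\label{sec:floer}
Fix $L'$ as above, and increase $M$ so that both cobordisms are cylindrical for $|t|\ge M$. Choose $R$ larger than the oscillation of $z$ on $L\cup L'$. Let $\rho\colon\R\to[0,R]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $R$ on $[1,\infty)$, with $\rho'>0$ in between. For $T>M$ and $u\in[0,1]$, let $K_u$ be the image of $L'$ under
\[(t,p,z)\mapsto(t,p,z+s_u(t)),\qquad s_u(t)=(1-u)\rho(|t|-T)+uR.\]
This map changes $e^t\alpha$ by $e^ts_u'(t)\,dt$, so each $K_u$ is an exact Lagrangian cobordism. The $K_u$ all agree for $|t|\ge T+1$, where they lie entirely above $L$ in the $z$-direction. Moreover $K_1\cap L=\emptyset$. After a small compactly supported Hamiltonian perturbation of the family for $0<u<1$, we may assume that $K_u$ is transverse to $L$ for all but finitely many $u$.

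For such $u$, let $CF_u$ be the free $\B$-bimodule on $L\cap K_u$. We identify the pure chords at both negative ends with the generators of $\B$ and put
\[dx=\sum\#\mathcal M(x;\bb,y,\dd)\,\bb y\dd,\]
counting rigid strips with input $x$ and output $y$. For transversality, the almost complex structure may depend on the coordinate across the strip. It equals $J$ on the two sides and outside a compact subset of $\{|t|<T+2\}$.

Put $\act(x)=f_{K_u}(x)-f_L(x)$, and give a chord $c$ of $\Lambda^-$ the weight $e^{-T-2}\ell(c)$. Let $\delta>0$ be a lower bound for these weights. Stokes' theorem for the form $\max(e^t,e^{-T-2})\alpha$ gives
\begin{equation}\label{eq:energy}
\act(y)+\operatorname{wt}(\bb\dd)<\act(x)
\end{equation}
for each nonconstant strip. In particular the sum defining $d$ is finite.

Consider a holomorphic building which is a limit of strips. Its components with boundary on both Lagrangians form a chain from the input to the output. The other components form trees attached to this chain along pure chords. We record three facts.
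\begin{itemize}
\item[(B1)] A nonconstant component without corners at intersection points has a positive puncture. This follows from exactness, since the primitives vanish on the negative ends.
\item[(B2)] Each component of an attached tree has exactly one positive puncture, and the pure punctures of the chain are all negative. Indeed, a tree with $m$ components accounts for $m$ matched pairs of punctures, including the pair attaching it. By (B1), the $m$ positive punctures of these pairs are all needed in the tree.
\item[(B3)] The chain does not enter the levels at the negative end. Otherwise one of its lowest components would have two positive mixed punctures, one at a chord from $L$ to $K_u$ and one at a chord from $K_u$ to $L$. There are no chords of the second kind at that end.
\end{itemize}
By the maximum principle there are no levels at the positive end. So a one-dimensional moduli space has only two kinds of boundary points: a breaking at an intersection point, and the splitting off of a pure disc which contributes to the differential of $\B$. Hence $d^2=0$, where $d$ is extended by the Leibniz rule, and $CF_u$ is a based complex.

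\subsection{Displacing}

\begin{Prop}\label{prop:trivial}
For every $T>M$ we have $CF_0\sim0$.
\end{Prop}
\begin{proof}
The pull-back of $e^t\alpha$ to the total space of the family $K_u$ has the form $dF+G\,du$, where $F$ and $G$ vanish on the negative end. The function $G$ is bounded.

For two transverse parameters $u,u'$, count strips whose second boundary condition moves from $K_u$ to $K_{u'}$, or back. The condition moves only inside a compact set, so (B1)--(B3) still apply. We obtain the usual continuation chain maps
\[\kappa\colon CF_u\to CF_{u'},\qquad\kappa'\colon CF_{u'}\to CF_u,\]
and homotopies with $\kappa'\kappa+\id=dk+kd$ and $\kappa\kappa'+\id=dk'+k'd$. All four are bimodule maps. In \eqref{eq:energy}, the moving boundary adds an error equal to the integral of $G\,du$ along that side of the strip. So all four maps have shift at most $\eta=2|u-u'|\sup|G|$.

On $\Cone(\kappa)=CF_u\oplus CF_{u'}$, with differential $\mathfrak d$, put
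\[h_0=\begin{pmatrix}k&\kappa'\\0&k'\end{pmatrix},\qquad\nu=\begin{pmatrix}0&0\\\kappa k+k'\kappa&0\end{pmatrix}.\]
Then $\mathfrak dh_0+h_0\mathfrak d=\id+\nu$ and $(\id+\nu)^2=\id$. So $h=h_0(\id+\nu)$ is a contraction, of shift at most $3\eta$. Lower the actions in the summand $CF_{u'}$ by $2\eta$. Then $\mathfrak d$ satisfies \eqref{eq:shift} strictly with error zero, and $h$ has shift at most $5\eta$. If $10\eta<\delta$, Lemma~\ref{lem:small} gives $\Cone(\kappa)\sim0$. By Lemma~\ref{lem:ext}, $CF_{u'}\sim0$ then implies $CF_u\sim0$.

Subdivide $[0,1]$ by transverse parameters so finely that $10\eta<\delta$ at each step. Since $CF_1=0$, the result follows.
\end{proof}

\subsection{Stretching the neck}
The intersection $L\cap K_0$ has three parts. The \emph{middle points} are those of $L\cap L'$. For each chord $q$ of $\Lambda^+$ there is an \emph{upper point} $x_q$, at the height $t>T$ where $\epsilon+s_0(t)=\ell(q)$. Likewise each chord $c$ of $\Lambda^-$ gives a \emph{lower point} $y_c$ with $t<-T$.

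\begin{Prop}\label{prop:compute}
For large $T$ and a suitable almost complex structure, the middle points generate a subcomplex $\B\otimes W\otimes\B$ of $CF_0$. The quotient is $\Cone(D\Phi)$, up to elementary moves.
\end{Prop}
\begin{proof}
Letting $T\to\infty$ stretches two necks. There are three main levels: the pair $(L,L')$ in the middle, and the \emph{upper} and \emph{lower levels}. The latter consist of $\R\times\Lambda^\pm$ and its translate by $\epsilon+\rho(\pm t)$ in the $z$-direction. Between and below these there may be cylindrical levels. In the two outer levels we use a small generic domain-dependent perturbation of the cylindrical lift, independent of $T$. Facts (B1)--(B3) hold for the limit buildings.

\emph{Step 1: the chains which occur.} Cut the chain of a limit building at its intersection points. Consider a piece whose output is an upper or lower point and which has more than one component.

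By (B1) and (B2), no interior component of the piece has two negative mixed punctures. So the height of the components has no interior local maximum along the piece. The last component has a positive mixed puncture. In the lower level this follows from (B3). In the upper level, normalise the primitives to vanish at the negative end of that level. Then $x_q$ has action
\[\int_{-\infty}^{t(x_q)}e^t\rho'(t)\,dt>0,\]
so a strip with output $x_q$ and a negative mixed puncture would have negative energy.

It follows that the piece descends at every step. Its mixed chords therefore all run from $K_0$ to $L$. In particular the short Morse--Bott chords from $\Lambda^\pm$ to $\Lambda^\pm_\epsilon$ do not appear. By Proposition~\ref{prop:twocopy}(3), the input of the piece is not a middle point.

Now consider a piece from a middle point to a middle point. It cannot begin by descending, by Proposition~\ref{prop:twocopy}(3). It cannot begin by ascending, since it has no interior local maximum. So it is a single strip without pure punctures. This proves the first assertion. It also shows that only descending chains contribute to the differential of the quotient.

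\emph{Step 2: the outer levels.} For the cylindrical lift, the projection to $P$ is holomorphic. It sends a disc in an outer level to a polygon with boundary on the Lagrangian projection of $\Lambda^\pm$.

A pure disc of index at most zero projects to a polygon of negative index, which must be constant \cite[Lemma 8.3]{DR}. Such a disc is therefore the obvious regular strip in a plane $\R\times\{p\}\times\R$, where $p$ is a double point. So pure chords pass through the lower level unchanged, and $K_0$ has the same pure counts as $L'$.

Let $CF^+$ and $CF^-$ be the based complexes, over $\A$ and $\B$ respectively, defined by strips between intersection points in the upper and lower levels. Define
\[\beta_+\colon CF^+\to\Omega(\A),\qquad\beta_-\colon\Omega(\B)\to CF^-.\]
The map $\beta_+$ counts rigid strips in the upper level from an intersection point to a negative mixed puncture. The map $\beta_-$ counts rigid strips in the lower level from a positive mixed puncture to an intersection point. As in Step 1, only descending chains appear in the boundaries of the one-dimensional moduli spaces. By Proposition~\ref{prop:twocopy}(2), these boundaries show that $\beta_\pm$ are chain maps.

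A strip counted by $\beta_\pm$, whose input and output correspond to chords $c$ and $c'$, projects to a polygon of area $\ell(c)-\ell(\bb c'\dd)$. So either $\ell(c')<\ell(c)$, or the projection is constant. In the second case $c'=c$, the words $\bb$ and $\dd$ are empty, and the strip is the unique triangular region of the plane $\R\times\{p\}\times\R$ cut out by the two Lagrangians.

This triangle is regular. Its linearised operator splits into the planar part, which is surjective, and the operator of a constant strip at a transverse double point, which is invertible. By compactness, the same description holds after a small perturbation of the almost complex structure. Hence $\beta_\pm$ are unitriangular with respect to length, and are compositions of elementary moves.

\emph{Step 3: gluing.} In a limit of rigid strips with a descending chain, all components are regular. So there is no breaking at an intersection point, there is no nontrivial cylindrical level, and all components are rigid. Conversely, each such building glues to a unique rigid strip for large $T$. There are three cases.
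\begin{itemize}
\item Between lower points we obtain the differential of $CF^-$.
\item Between upper points we obtain the differential of $CF^+$, with $\Phi$ applied to all coefficients, by Proposition~\ref{prop:twocopy}(1).
\item From upper to lower points we obtain $\beta_-\circ D\Phi\circ\beta_+$, again with $\Phi$ applied to the coefficients of $\beta_+$.
\end{itemize}
No descending chain goes from a lower point to an upper point. So the quotient is the cone of $\beta_-\circ D\Phi\circ\beta_+$, which differs from $\Cone(D\Phi)$ by elementary moves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a concordance we may take $W=0$, and Propositions~\ref{prop:trivial} and~\ref{prop:compute} give $\Cone(D\Phi)\sim CF_0\sim0$.

In general, let $Q$ be the cone of the inclusion of $C=\B\otimes W\otimes\B$ in $CF_0$. It contains $CF_0\sim0$, with quotient $C$ shifted up by one degree. It also contains $\Cone(\id_C)\sim0$, with quotient $CF_0/C\sim\Cone(D\Phi)$. Lemma~\ref{lem:ext} and Proposition~\ref{prop:twocopy}(3) give $\Cone(D\Phi)\sim Q\sim\B\otimes V\otimes\B$.
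\end{proof}

\subsection{The normal form}
\begin{proof}[Proof of Theorem \ref{thm:normal}]
Stabilise $\A$ by adjoining, for each chord $c$ of $\Lambda^-$, generators $c$ and $c'$ with $\partial c=c'$. Extend $\Phi$ to a DGA morphism $\pi$ onto $\B$ by $\pi(c)=c$ and $\pi(c')=\partial_{\Lambda^-}c$. Make the tame change of generators
\[\hat q=q+\Phi(q),\qquad\hat c=c'+\partial_{\Lambda^-}c,\]
where $q$ runs over the chords of $\Lambda^+$. Then $I=\ker\pi$ is generated by the $\hat q$ and $\hat c$, and $I/I^2$ is the free $\B$-bimodule on them. We identify $\hat q$ with $Dq$ and $\hat c$ with $Dc$.

For a polynomial $F$ in the chords $c$ we have $\partial F=\partial_{\Lambda^-}F+DF$. Substituting $q=\Phi(q)+\hat q$ in $\partial_{\Lambda^+}q$ and using $\Phi\partial_{\Lambda^+}=\partial_{\Lambda^-}\Phi$, we find
\[\partial\hat c=D(\partial_{\Lambda^-}c),\qquad\partial\hat q\equiv D(\partial_{\Lambda^+}q)+D(\Phi(q))\pmod{I^2},\]
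with $\Phi$ applied to the coefficients of $D(\partial_{\Lambda^+}q)$. Thus $I/I^2=\Cone(D\Phi)$ as a based complex.

Adding a trivial complex to $I/I^2$ is realised by a further stabilisation, on whose new generators $\pi$ vanishes. An elementary move is realised by the tame substitution given by the same formula, which preserves $I$ and $\pi$. The result now follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Stable tame isomorphism and the Legendrian unknot}\label{sec:unknot}

\subsection{Concordances inducing quasi-isomorphisms}
The following argument adapts the use of mapping cylinders in simple homotopy theory \cite{Coh}. For DGA morphisms $f$ and $g$, an \emph{$(f,g)$-derivation} is a linear map with $\Gamma(vw)=\Gamma(v)g(w)+f(v)\Gamma(w)$.

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Let $\CC$ be the mapping cylinder of $\Phi$. It is freely generated by the chords $q$ of $\Lambda^+$, the chords $c$ of $\Lambda^-$, and generators $\bar q$ with
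\[\partial\bar q=q+\Phi(q)+\Gamma_0(\partial q).\]
Here $\Gamma_0$ is the $(\id,\Phi)$-derivation with $\Gamma_0(q)=\bar q$. Replacing each $q$ by $\partial\bar q$ is tame, because $\partial q$ involves only shorter chords. So $\CC$ is tamely isomorphic to a stabilisation of $\B$. The retraction $p\colon\CC\to\B$ with $p(q)=\Phi(q)$ and $p(\bar q)=0$ is a quasi-isomorphism. By hypothesis, the inclusion $\A\subset\CC$ is therefore a quasi-isomorphism too.

List the generators $c$, and then the $\bar q$, by increasing length as $x_1,\dots,x_m$. Let $C$ be the quotient of $\Omega(\CC)$ by the subcomplex generated by the $Dq$. Its differential is strictly triangular in the basis $Dx_j$. Applying $p$ to the coefficients turns $C$ into $\Cone(D\Phi)$, up to a shift in degree.

We claim that $C\sim0$. Let $d$ be its differential. Let $d'$ be obtained by applying $p$ to the coefficients and regarding the result over $\CC\supset\B$. Then $(C,d')\sim0$ by Theorem~\ref{thm:main}, and $d\equiv d'$ modulo the acyclic ideal $N=\ker(p\otimes p)$. Suppose that $d=d'$ on the first $j-1$ basis elements. Then $(d+d')Dx_j$ is a cycle in the span of these elements with coefficients in $N$. That span is acyclic, being filtered by finitely many copies of $N$. So the cycle equals $dw$ for some $w$ in it. The move $Dx_j\mapsto Dx_j+w$ makes $d$ and $d'$ agree on the first $j$ basis elements, and preserves triangularity and the congruence. The claim follows by induction.

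Next we construct a retraction $r\colon\CC\to\A$ and an $(\id,r)$-derivation $H$ vanishing on $\A$, with $\partial H+H\partial=\id+r$. Suppose that they are defined on the generators before $x_j$. Then $x_j+H(\partial x_j)$ has boundary $r(\partial x_j)\in\A$. Since $\CC/\A$ is acyclic, we can write $x_j+H(\partial x_j)=v+\partial w$ with $v\in\A$. Put $r(x_j)=v$ and $H(x_j)=w$.

Finally, let $\CC'$ be obtained from $\CC$ by adjoining generators $\bar x_j$ with
\[\partial\bar x_j=x_j+r(x_j)+\Gamma(\partial x_j),\]
where $\Gamma$ is the $(\id,r)$-derivation vanishing on $\A$ with $\Gamma(x_j)=\bar x_j$. Replacing each $x_j$ by $\partial\bar x_j$ exhibits $\CC'$ as a stabilisation of $\A$. On the other hand, the generators $y_j=\bar x_j+H(x_j)$ satisfy
\[\partial y_j=(\Gamma+H)(\partial x_j),\]
and $\Gamma+H$ is the $(\id,r)$-derivation sending $x_j$ to $y_j$. So $\CC'$ is tamely isomorphic to the tensor algebra over $\CC$ of a based complex, namely a shift of $C$ with $r$ applied to the right coefficients. This complex is simply equivalent to $0$. As in the proof of Theorem~\ref{thm:normal}, it follows that $\CC'$ is stably tame isomorphic to $\CC$. Hence $\A$ is stably tame isomorphic to $\B$.
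\end{proof}

\subsection{Concordances to the standard sphere}
Now let $L$ be a concordance from $\Lambda^-$ to $\Lambda_0$. Everything is $\Z$-graded, and $\A=\Z_2[a]$ with $|a|=n$ and zero differential. Put $B=H(\B)$, and write $a$ also for the class of $\Phi(a)$.

\begin{Lem}\label{lem:three}
As a graded $\Z_2[a]$-algebra, $B$ is $0$, $\Z_2[a]$ or $\Z_2[a^{\pm1}]$.
\end{Lem}
\begin{proof}
The multiplication $B\otimes B\to B$ is onto. So Remark~\ref{rem:main}(2) gives a short exact sequence
\[0\to B\otimes B\xrightarrow{\ \mu\ }B\otimes B\to B\to0,\qquad\mu(v\otimes w)=va\otimes w+v\otimes aw.\]
The map $v\otimes w\mapsto(av+va)w$ vanishes on the image of $\mu$, which contains $v\otimes1+1\otimes v$. Hence $a$ is central. If $av=0$ then $\mu(v\otimes v)=0$, so $v=0$. Thus $B$ embeds in $B'=B[a^{-1}]$.

The algebra $B'$ is a vector space over the graded field $G=\Z_2[a^{\pm1}]$, and multiplication $B'\otimes_GB'\to B'$ is bijective. So $B'$ is $0$ or $G$. The only graded rings between $\Z_2[a]$ and $G$ are these two.
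\end{proof}

To exclude the last case we use discs through a point, as in the construction of the fundamental class in \cite{EES09,CDGG20}.

\begin{Lem}\label{lem:theta}
There is a chain map $\Theta\colon\B\to\B\otimes\B$ which strictly decreases total length, is a derivation for the outer bimodule structure, and satisfies $\Theta_*(a)=1\otimes1$ in homology.
\end{Lem}
\begin{proof}
Choose a generic properly embedded line $\gamma\subset L$ which equals $\R\times\{x^\pm\}$ on the two ends. We count discs with one positive puncture and one boundary marked point. Such a disc is recorded by $\bb\otimes\dd$, where $\bb$ and $\dd$ are the words of negative punctures before and after the marked point.

Let $\Theta(c)$ count the discs on $\R\times\Lambda^-$ with positive puncture $c$ and marked point on $\R\times\{x^-\}$ which are rigid up to translation. Extend $\Theta$ as a derivation. It decreases length by Stokes' theorem. The point $x^-$ is not an endpoint of a chord, so the marked point cannot converge to a puncture. The boundary of a one-dimensional moduli space therefore consists of two-level buildings with the marked point in one of the levels. This gives $\partial\Theta=\Theta\partial$.

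Let $\kappa\in\B\otimes\B$ count the rigid discs on $L$ with positive puncture $a$ and marked point on $\gamma$. In the corresponding one-dimensional moduli spaces, breakings at the negative end contribute $\partial\kappa+\Theta(\Phi(a))$. A nontrivial disc on $\R\times\Lambda_0$ has no negative punctures, since $a$ is the only chord. So breakings at the positive end contribute $1\otimes1$ times the number of such discs through $\R\times\{x^+\}$. This number is odd, because $a$ represents the fundamental class of $\Lambda_0$ \cite[Theorem 5.5]{EES09}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unknot}]
Suppose that $B=\Z_2[a^{\pm1}]$. The derivation rule gives $\Theta_*(a^{-1})=a^{-1}\otimes a^{-1}$. Choose a cycle $b$ representing $a^{-1}$ whose longest word has the least possible length $f$.

Let $\B^{<f}$ be the subcomplex spanned by the words of length less than $f$, and let $N\subset B$ be the image of its homology. The cycle $\Theta(b)$ lies in $\B^{<f}\otimes\B^{<f}$. So $a^{-1}\otimes a^{-1}\in N\otimes N$, and hence $a^{-1}\in N$. This contradicts the choice of $f$.

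By Lemma~\ref{lem:three}, either $\B$ is acyclic or $\Phi$ is a quasi-isomorphism. In the second case Theorem~\ref{thm:tame} applies.
\end{proof}

\section{Non-existence of concordances between twist knots}\label{sec:knots}

\subsection{The knots and their algebras}
We describe fronts by words read from left to right, numbering the strands from the top. The letters $l_i$, $r_i$ and $\sigma_i$ denote a left cusp, a right cusp and a crossing in positions $i,i+1$. Put
\[S=l_3\sigma_2r_1,\qquad Z=l_1\sigma_2r_3.\]
These two tangles are smoothly isotopic, each being the same half twist of the top two strands.

Let $w=w_1\cdots w_m$ be a word in $S$ and $Z$ which begins with $SS$ and contains the two letters equally often. Let $\Lambda_w$ be the knot with front
\[(l_1l_3\sigma_2)\;w\;(l_4\sigma_3\sigma_5r_4)\;(\sigma_2r_1r_1),\]
and define
\[k(w)=\sum_{i\,:\,w_i=Z}(-1)^{i-1}.\]
The smooth type of $\Lambda_w$ depends only on $m$. These are among the Legendrian twist knots classified by Etnyre, Ng and V\'ertesi \cite{ENV}; we do not use their classification.

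From left to right, call the crossings $c_0,\dots,c_m,a,b,c_{m+1}$ and the right cusps $e_1,\dots,e_m,f,e_{m+1},g$. After the first bracket the strands have Maslov potentials $2,1,1,0$. Each $S$ lowers the top two potentials by one, and each $Z$ raises them by one. It follows that the rotation number is zero, all crossings have degree $0$, and all right cusps have degree $1$. In particular ${\tt tb}=(m+4)-(m+3)=1$.

\begin{Lem}\label{lem:dga}
For Ng's resolution of this front, the crossings are cycles and
\[\partial f=1+c_0+ab,\qquad\partial g=1+c_{m+1}(1+ba),\qquad
\partial e_i=\begin{cases}1+c_{i-1}c_i&\text{if }w_i=S,\\1+c_ic_{i-1}&\text{if }w_i=Z,\end{cases}\]
where we set $w_{m+1}=S$. The quasi-isomorphism type of this DGA does not depend on $w$.
\end{Lem}
\begin{proof}
We count discs from left to right, following \cite{Ng,Siv}. On a vertical line, let $W_{ij}$, for $i<j$, be the sum of the words of the half-discs to its left which meet it between strands $i$ and $j$. These sums change as follows.
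\begin{itemize}
\item At $l_p$, the entry $W_{p,p+1}$ is $1$ and the other new entries are $0$.
\item At a crossing $c=\sigma_p$ we have $\partial c=W_{p,p+1}$. The new entries are $W'_{p,p+1}=0$ and, for $i<p$ and $j>p+1$,
\begin{gather*}
W'_{ip}=W_{i,p+1}+W_{ip}c,\qquad W'_{i,p+1}=W_{ip},\\
W'_{pj}=W_{p+1,j},\qquad W'_{p+1,j}=W_{pj}+cW_{p+1,j}.
\end{gather*}
\item At a right cusp $e=r_p$ we have $\partial e=1+W_{p,p+1}$. For $i<p$ and $j>p+1$, the entry $W_{ij}$ increases by $(W_{i,p+1}+W_{ip}e)(W_{pj}+eW_{p+1,j})$.
\end{itemize}

After the first bracket, $W_{12}=W_{34}=c_0$. For $j=3,4$, a letter $S$ replaces $(W_{1j},W_{2j})$ by $(W_{2j},0)$. So after the initial $SS$ these entries vanish, and they remain zero until the last bracket. The letter $w_i$ replaces $W_{12}=c_{i-1}$ by $c_i$ and gives the stated value of $\partial e_i$. The clasp $l_4\sigma_3\sigma_5r_4$ gives $\partial f=1+c_0+ab$ and replaces $W_{34}$ by $1+ba$. The last crossing gives $W_{12}=c_mc_{m+1}$ and $W_{34}=c_{m+1}(1+ba)$. This proves the formulas.

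Let $\A_i$ be the sub-DGA generated by $a,b,f,c_0,\dots,c_i,e_1,\dots,e_i$. Then $\A_2$ does not depend on $w$. In its homology $c_0c_1=c_1c_2=1$, so $c_0$, $c_1$ and $c_2$ are invertible. For $i\ge3$, assume inductively that $c_{i-1}$ is invertible in $H(\A_{i-1})$, and filter $\A_i$ by the number of letters $c_i,e_i$. The graded pieces of positive index are tensor powers of the cone of multiplication by $c_{i-1}$ on a free $\A_{i-1}$-bimodule, and this cone is contractible. So $\A_{i-1}\subset\A_i$ is a quasi-isomorphism, and $[c_i]=[c_{i-1}]^{-1}$.

Since $m$ is even, $[c_{m+1}]=[c_1]$. After adding an element of $\A_{m+1}$ to $g$, we may therefore assume that $\partial g=1+c_1(1+ba)$. Filtering by the number of letters $g$ shows that $\A_2\langle g\rangle\subset\A(\Lambda_w)$ is a quasi-isomorphism. The DGA $\A_2\langle g\rangle$ does not depend on $w$.
\end{proof}

\subsection{The torsion}
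Put $x=1+ab$. By Lemma~\ref{lem:dga}, the graded augmentations of $\A(\Lambda_w)$ in a field $\mathbb K$ of characteristic two are the $\mathbb K$-points of
\[X=\operatorname{Spec}\Z_2[a,b,x^{-1}],\qquad\text{with } c_i=x^{(-1)^i}.\]
For two such points $\varepsilon_0,\varepsilon_1$, write $a_j,b_j,x_j$ for the values of $\varepsilon_j$. Specialising the resolution in Remark~\ref{rem:main}(2) gives a based complex of vector spaces
\[C_w(\varepsilon_0,\varepsilon_1)\colon\quad\langle f,e_1,\dots,e_{m+1},g\rangle\to\langle c_0,\dots,c_{m+1},a,b\rangle\to\mathbb K.\]
The first map is the bilinearised differential, and the second sends a chord $c$ to $\varepsilon_0(c)+\varepsilon_1(c)$. We normalise the Reidemeister torsion \cite{Mil} so that determinants of the first map appear in the numerator. There is no sign ambiguity in characteristic two.

\begin{Lem}\label{lem:torsion}
The complex $C_w(\varepsilon_0,\varepsilon_1)$ is acyclic if and only if $\varepsilon_0\ne\varepsilon_1$. In that case its torsion is $(x_1/x_0)^{k(w)}$.
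\end{Lem}
\begin{proof}
We have
\begin{gather*}
df=c_0+b_1a+a_0b,\qquad dg=x_1c_{m+1}+x_0^{-1}(b_0a+a_1b),\\
de_i=\begin{cases}\varepsilon_0(c_{i-1})c_i+\varepsilon_1(c_i)c_{i-1}&\text{if }w_i=S,\\
\varepsilon_1(c_{i-1})c_i+\varepsilon_0(c_i)c_{i-1}&\text{if }w_i=Z.\end{cases}
\end{gather*}
Cancel $f$ with $c_0$, and then each $e_i$ with $c_i$. The pivot for $f$ is $1$. The pivot for $e_i$ is $x_0^{(-1)^{i-1}}$ if $w_i=S$, and $x_1^{(-1)^{i-1}}$ if $w_i=Z$. Since $m+1$ is odd, the product of the pivots is $x_0(x_1/x_0)^{k(w)}$.

In the quotient, $c_{m+1}=(x_0x_1)^{-1}(b_1a+a_0b)$ for every $w$. What remains is the complex $\langle g\rangle\to\langle a,b\rangle\to\mathbb K$ with
\[g\mapsto x_0^{-1}\bigl((b_0+b_1)a+(a_0+a_1)b\bigr),\qquad a\mapsto a_0+a_1,\qquad b\mapsto b_0+b_1.\]
It is acyclic exactly when $(a_0,b_0)\ne(a_1,b_1)$, and its torsion is then $x_0^{-1}$.
\end{proof}

\begin{Prop}\label{prop:obstruction}
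If there is a Lagrangian concordance from $\Lambda_w$ to $\Lambda_{w'}$, then $|k(w)|=|k(w')|$.
\end{Prop}
\begin{proof}
Legendrian isotopies induce concordances, so we may take the ends to be the resolutions used above. The concordance has vanishing Maslov class, and $\Phi$ induces a morphism $\phi\colon X\to X$, $\varepsilon\mapsto\varepsilon\circ\Phi$, defined over $\Z_2$. It also induces a chain map
\[C_{w'}(\phi(\varepsilon_0),\phi(\varepsilon_1))\to C_w(\varepsilon_0,\varepsilon_1),\]
equal to $D\Phi$ on the chords and to the identity on $\mathbb K$. By Theorem~\ref{thm:main} this is a quasi-isomorphism with torsion $1$. So the two complexes are acyclic simultaneously, and then have the same torsion.

By Lemma~\ref{lem:torsion}, $\phi$ is injective on points. The function $x\circ\phi$ is a unit of $\Z_2[a,b,x^{-1}]$, so it equals $x^j$ for some $j\in\Z$. Comparing torsions over $\overline{\Z}_2$ gives
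\[k(w)=j\,k(w').\]
It remains to show that $j=\pm1$.

For every $s$, the map $\phi$ is a bijection on the points over the field $\mathbb F_{2^s}$. On these points $x$ takes every nonzero value, hence so does $x^j$. Thus $j$ is prime to $2^s-1$ for all $s$, and no odd prime divides $j$. Finally, the middle homology of $C_w(\varepsilon,\varepsilon)$ is the cotangent space of $X$ at $\varepsilon$, and the map induced on it is $\phi^*$. So $\phi^*$ is an isomorphism on cotangent spaces. Choosing $\varepsilon$ with $\phi(\varepsilon)\ne(0,0)$, we get $jx^{j-1}dx=\phi^*dx\neq0$ at $\varepsilon$. Hence $j$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knots}]
Take $m=4N$. Among the positions $3,\dots,m$, exactly $2N-1$ are odd and $2N-1$ are even. For $1\le p\le N$, choose a word with $p$ letters $Z$ in odd positions and $2N-p$ in even positions. It has $|k|=2N-2p$. The resulting $N$ knots are smoothly isotopic and have the stated classical invariants. Their algebras are quasi-isomorphic by Lemma~\ref{lem:dga}. By Proposition~\ref{prop:obstruction}, no two of them are Lagrangian concordant in either direction.
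\end{proof}

\end{document}
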